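\documentclass[12pt]{article}
\usepackage{amsfonts,amssymb,amsthm,amsmath,cite}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}

\def\Z{\mathbb Z}\def\R{\mathbb R}
\def\op{\operatorname{\Pi}}
\def\oz{\operatorname{z}}
\def\oZ{\operatorname{Z}}
\def\oY{\operatorname{Y}}
\def\lpn{{\cal P}(\Z^n)}
\def\lpm{{\cal P}(\Z^{n-1})}
\def\ckn{{\cal K}(\R^n)}
\def\slnz{\operatorname{SL}_n(\Z)}
\def\slmz{\operatorname{SL}_{n-1}(\Z)}
\def\sltz{\operatorname{SL}_2(\Z)}
\def\dst{\ell_1}

\begin{document}
\title{A short proof of the classification of\\ Minkowski valuations on lattice polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
B\"or\"oczky and Ludwig determined all translation invariant Minkowski valuations on lattice polytopes that are $\slnz$ equivariant or contravariant. A short proof of both results is given. The image of the standard simplex is shown to depend on one real number in the contravariant case with $n\ge3$ and on $n$ real numbers in the equivariant case. These numbers are then found from triangulations of the cube and of an iterated pyramid over a square.
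\end{abstract}

\section{Introduction and statement of results}

The classification of valuations on lattice polytopes starts with Betke \& Kneser \cite{BK}, whose characterization of the Ehrhart coefficients is a discrete counterpart of Hadwiger's theorem. For valuations whose values are convex bodies, Ludwig \cite{Lud02,Lud05} characterized the projection body and the difference body on arbitrary convex polytopes by their behavior under translations and $\operatorname{SL}_n(\R)$ (see also \cite{Haberl}). B\"or\"oczky \& Ludwig \cite{BL} solved the corresponding problems for lattice polytopes. This article gives a simpler proof of their two classification theorems.

Throughout, $n\ge2$. Let $\lpn$ be the set of convex polytopes with vertices in $\Z^n$ and $\ckn$ the set of non-empty compact convex subsets of $\R^n$. A map $\oz$ from $\lpn$ to an abelian monoid, with $\oz(\emptyset)=0$, is a valuation if
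$$\oz(P\cup Q)+\oz(P\cap Q)=\oz(P)+\oz(Q)$$
holds whenever all four sets are lattice polytopes. If the monoid is $\ckn$ with Minkowski addition, we speak of a Minkowski valuation. Such an operator $\oZ$ is translation invariant if $\oZ(P+x)=\oZ P$ for all $x\in\Z^n$. It is $\slnz$ equivariant if $\oZ(\phi P)=\phi\oZ P$, and $\slnz$ contravariant if $\oZ(\phi P)=\phi^{-t}\oZ P$, for all $\phi\in\slnz$.

Let $\dst(P)$ be the discrete Steiner point and $\op P$ the projection body of $P$; both are recalled in Section \ref{prelim}. For $a,b\ge0$, put
$$\oZ_{a,b}P=a(P-\dst(P))+b(-P+\dst(P)).$$

\begin{theo}[B\"or\"oczky \& Ludwig \cite{BL}]\label{equi}
The translation invariant and $\,\slnz$ equivariant Minkowski valuations $\lpn\to\ckn$ are precisely the operators $\oZ_{a,b}$ with $a,b\ge0$.
\end{theo}

\begin{theo}[B\"or\"oczky \& Ludwig \cite{BL}]\label{contra}
The translation invariant and $\,\slnz$ contravariant Minkowski valuations $\lpn\to\ckn$ are precisely\\[2pt]
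(i) the operators $\rho\oZ_{a,b}$ with $a,b\ge0$, if $n=2$;\\[2pt]
(ii) the operators $c\op$ with $c\ge0$, if $n\ge3$.
\end{theo}

\noindent
Here $\rho$ is the rotation of the plane through $\pi/2$. The versions for operators with values in $\lpn$ are derived from these theorems in \cite{BL} by short divisibility arguments, which we do not repeat.

As in \cite{BL}, everything is reduced to the image $\oZ T$ of the standard simplex. There, the image of the cube is found by means of the homogeneous decomposition of $\oZ$. In the equivariant case, this is followed by a study of prisms and by a detailed analysis of the faces of $\oZ T$, with separate arguments for $n=3$ and $n\ge4$.

We work instead with the difference between the support functions of $\oZ$ and of the expected answer. This difference vanishes on the cube by cutting and pasting, and convexity plays no role in that step. It follows that the support function of $\oZ T$ is linear on the cones of an explicit hyperplane arrangement, so that only finitely many numbers remain unknown. In the contravariant case, there is a single unknown, and the cube determines it. In the equivariant case, exchanging the diagonals of a square gives a linear recursion for the unknowns, which leaves a few lines of arithmetic. Neither the homogeneous decomposition of $\oZ$ nor prisms nor the faces of $\oZ T$ are needed.

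Several ingredients are borrowed. The treatment of lower dimensional polytopes by shears, the idea of triangulating the cube and of cutting $T$ off it, and the passage between the two planar cases come from \cite{BL} and, in part, from \cite{Lud02,Lud05,Haberl}. Shears are also applied to the cube in \cite{BL}, for Minkowski valuations that vanish in lower dimensions. Subtracting a known valuation in order to reach this situation is a standard device (see \cite{Klain,LS}). The two triangulations of the square are used for other valuations on lattice polygons in \cite{FLR,BDF}. Formula (\ref{formula}) below is the usual expression for the support function of a permutohedron (cf.~\cite{Postnikov}).

\section{Preliminaries}\label{prelim}

The origin is $o$, the standard basis is $e_1,\dots,e_n$, and square brackets denote convex hulls. We identify $\R^{n-1}$ with $e_n^\perp$ and set
$$T_m=[o,e_1,\dots,e_m],\qquad T=T_n,\qquad F=[e_1,\dots,e_n],\qquad C=[0,1]^n.$$

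\subsection{Support functions and projection bodies}

We refer to \cite{Schneider} for the following facts. The support function $h(K,v)=\max_{x\in K}v\cdot x$ determines $K\in\ckn$. It is continuous, positively homogeneous and subadditive in $v$. As a function of $K$, it is Minkowski additive and a valuation.

For a unit vector $u$, the value $h(\op P,u)$ is by definition the $(n-1)$-volume of the orthogonal projection of $P$ onto $u^\perp$. The operator $\op$ is a translation invariant, $\slnz$ contravariant Minkowski valuation (see \cite[Section 10.9]{Schneider} and \cite{Lud02}). We have $\op T_m=\{o\}$ for $m\le n-2$, the body $\op T_{n-1}$ is a positive multiple of $[-e_n,e_n]$, and
\begin{equation}\label{proj}
h(\op C,v)=|v_1|+\dots+|v_n|,\qquad h(\op F,v)=\frac{|v_1+\dots+v_n|}{(n-1)!}.
\end{equation}

\subsection{The discrete Steiner point}

Let $L(P)$ be the number and $\ell(P)$ the sum of the lattice points of $P$. For a non-empty lattice polytope $P$ and integers $k\ge0$, the number $L(kP)$ is a polynomial in $k$ with constant term $1$ (Ehrhart \cite{Ehrhart}), and the vector $\ell(kP)$ is a polynomial in $k$ (McMullen \cite{McM77}). Following \cite{BL}, we define $\dst(P)$ as the coefficient of $k$ in $\ell(kP)$. It does not depend on the ambient dimension.

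Comparing coefficients shows that $\dst$ is an $\slnz$ equivariant valuation. From $\ell(k(P+x))=\ell(kP)+kL(kP)\,x$ we get $\dst(P+x)=\dst(P)+x$ for $x\in\Z^n$. Hence
\begin{equation}\label{hab}
h(\oZ_{a,b}P,v)=a\,h(P,v)+b\,h(P,-v)+(b-a)\,v\cdot\dst(P)
\end{equation}
shows that $\oZ_{a,b}$ has the properties listed in Theorem \ref{equi}. By symmetry, the mean of the lattice points of $kT_m$ is the centroid of $kT_m$. Therefore
\begin{equation}\label{centroid}
\dst(T_m)=\frac{e_1+\dots+e_m}{m+1}.
\end{equation}

\subsection{Basic simplices}

A lattice motion is a map $x\mapsto\phi x+y$ with $\phi\in\slnz$ and $y\in\Z^n$. The images of $T_0,\dots,T_n$ under lattice motions are the basic simplices. Equivalently, a lattice simplex is basic if its edge vectors at a vertex are part of a basis of $\Z^n$. Every even permutation of the vertices of $T$ is induced by a lattice motion.

McMullen \cite{McM09} proved that every real valuation $\oz$ on $\lpn$ obeys the inclusion-exclusion principle: if $P_1\cup\dots\cup P_r$ and all the intersections $P_J=\bigcap_{j\in J}P_j$ are lattice polytopes or empty, then
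$$\oz(P_1\cup\dots\cup P_r)=\sum_{J\ne\emptyset}(-1)^{|J|-1}\oz(P_J).$$
In particular, if $\oz$ vanishes in dimensions less than $m$, then it is additive over lattice triangulations of $m$-dimensional polytopes. The next lemma is due to Betke \& Kneser \cite{BK}. We recall the argument to make clear that no invariance is required.

\begin{lemma}\label{BKlemma}
If a real valuation $\oz$ on $\lpn$ vanishes on the basic simplices of dimension at most $m$, then it vanishes on all lattice polytopes of dimension at most $m$.
\end{lemma}

\begin{proof}
The case $m=0$ is trivial. By induction on $m$ and triangulation, it suffices to treat a lattice simplex $S=[p_0,\dots,p_m]$ of dimension $m$. We use induction on its volume, normalized with respect to the lattice in its affine hull.

If $S$ is not basic, there is a lattice point $p=\sum\lambda_ip_i$ with $\sum\lambda_i=1$ and not all $\lambda_i$ integers. As $\sum\lfloor\lambda_i\rfloor\le0\le\sum\lceil\lambda_i\rceil$, the $\lambda_i$ can be rounded up or down to integers with sum $0$. After subtracting these integers, we may assume that $|\lambda_i|<1$ for all $i$. For $\lambda_i\ne0$, replacing $p_i$ by $p$ gives a simplex $S_i$ whose volume is $|\lambda_i|$ times that of $S$, so $\oz(S_i)=0$. The two triangulations of the $m+2$ points $p,p_0,\dots,p_m$ are $\{S\}\cup\{S_i:\lambda_i<0\}$ and $\{S_i:\lambda_i>0\}$ (see \cite[Section 2.4]{DRS}). Thus $\oz(S)=0$.
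\end{proof}

\section{The cube}\label{seccube}

In this section, $\oY$ and $\oZ$ are translation invariant Minkowski valuations on $\lpn$, both $\slnz$ equivariant or both $\slnz$ contravariant, such that
\begin{equation}\label{agree}
\oZ T_m=\oY T_m\quad\text{ for } m=0,\dots,n-1.
\end{equation}
We set
$$D(P,v)=h(\oZ P,v)-h(\oY P,v).$$
For $\phi\in\slnz$, the value $D(\phi P,v)$ equals $D(P,\phi^tv)$ in the equivariant case and $D(P,\phi^{-1}v)$ in the contravariant case. By Lemma \ref{BKlemma}, the valuation $D(\cdot,v)$ vanishes on all lower dimensional lattice polytopes and so is additive over triangulations. By the same lemma, $\oZ=\oY$ as soon as $\oZ T=\oY T$.

\begin{lemma}\label{cube}
We have $\oZ C=\oY C$.
\end{lemma}

\begin{proof}
For $i\ne j$, let $\phi x=x+x_je_i$. The hyperplane $x_i=x_j$ cuts $C$ into the lattice polytopes $A=\{x\in C:x_i\ge x_j\}$ and $B=\{x\in C:x_i\le x_j\}$. The hyperplane $x_i=1$ cuts $\phi C$ into $A$ and $B+e_i$. Hence
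$$D(\phi C,v)=D(A,v)+D(B,v)=D(C,v).$$
These shears generate $\slnz$, so the function $g=D(C,\cdot)$ is $\slnz$ invariant. In particular, $g$ takes the value $g(e_1)$ at every primitive lattice vector. Since $g$ is continuous and positively homogeneous,
$$g(e_1)=\lim_{k\to\infty}\frac{g(ke_1+e_2)}{k}=\lim_{k\to\infty}\frac{g(e_1)}{k}=0.$$
Thus $g$ vanishes at all rational points, and hence everywhere.
\end{proof}

The hyperplanes $x_i=x_j$ triangulate $C$ into the basic simplices
$$S_\sigma=[o,\,e_{\sigma(1)},\,e_{\sigma(1)}+e_{\sigma(2)},\,\dots,\,e_{\sigma(1)}+\dots+e_{\sigma(n)}],$$
where $\sigma$ runs over the permutations of $\{1,\dots,n\}$. Lemma \ref{cube} gives
\begin{equation}\label{sum}
\sum\nolimits_\sigma D(S_\sigma,e_1)=0.
\end{equation}

\begin{lemma}\label{linear}
If $h(\oY C+\oY F,\cdot)$ is linear on a convex cone $N$, then $h(\oZ T,\cdot)$ and $h(\oY T,\cdot)$ are linear on $N$.
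\end{lemma}

\begin{proof}
Let $R$ be the convex hull of the non-zero vertices of $C$. Then $T\cup R=C$ and $T\cap R=F$, so
$$\oZ T+\oZ R=\oZ C+\oZ F=\oY C+\oY F$$
by Lemma \ref{cube}. If the sum of two subadditive functions is additive on $N$, then each of them is additive on $N$. This proves the claim for $\oZ$, and the claim for $\oY$ is the special case $\oZ=\oY$.
\end{proof}

\section{Contravariant valuations}

For $n=2$, we have $\rho\phi\rho^{-1}=\phi^{-t}$ for all $\phi\in\sltz$. So $\oZ$ is contravariant exactly when $\rho^{-1}\oZ$ is equivariant, and Theorem \ref{contra}\,(i) is a restatement of the planar case of Theorem \ref{equi}, which is proved in Section \ref{secequi}.

Now let $n\ge3$, and let $\oZ$ be a translation invariant, $\slnz$ contravariant Minkowski valuation on $\lpn$.

\subsection{Lower dimensional polytopes}

Suppose that $P\subset e_j^\perp$. For $i\ne j$ and $k\in\Z$, the shear $x\mapsto x+kx_je_i$ fixes $P$, so its inverse transpose $x\mapsto x-kx_ie_j$ preserves $\oZ P$. As $\oZ P$ is bounded, $\oZ P\subset\R e_j$.

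Taking $j=n-1$ and $j=n$, we get $\oZ T_m=\{o\}$ for $m\le n-2$. Moreover, $\oZ T_{n-1}\subset\R e_n$. This segment is symmetric about $o$, because $T_{n-1}$ is preserved by the map that swaps $e_1$ and $e_2$, reverses $e_n$, and fixes the other basis vectors. Hence (\ref{agree}) holds with $\oY=c\op$ for some $c\ge0$.

\subsection{Proof of Theorem \ref{contra} for $n\ge3$}

An edge vector of a simplex is the difference of two distinct vertices. Let $w$ be an edge vector of a basic $n$-simplex $S$. There is a lattice motion mapping $T$ onto $S$ whose linear part sends $e_1$ to $w$, since the $n-1\ge2$ vertices off the edge can be permuted to correct the orientation. Hence $D(S,w)=D(T,e_1)$. As $e_1$ is an edge vector of every $S_\sigma$, equation (\ref{sum}) reads $n!\,D(T,e_1)=0$. So $D(T,\cdot)$ vanishes at all edge vectors of $T$.

Put $e_0=o$ and $v_0=-(v_1+\dots+v_n)$. The cones
$$N_I=\{v\in\R^n: v_i\ge0\text{ for }i\in I,\ v_j\le0\text{ for }j\notin I\},\qquad\emptyset\ne I\subsetneq\{0,\dots,n\},$$
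cover $\R^n$. By (\ref{proj}) and Lemma \ref{linear}, the function $D(T,\cdot)$ is linear on each $N_I$. But $N_I$ is generated by the edge vectors $e_i-e_j$ with $i\in I$ and $j\notin I$, since for $v\in N_I$,
$$\Big(\sum_{i\in I}v_i\Big)\,v=\sum_{i\in I,\,j\notin I}v_i\,|v_j|\,(e_i-e_j).$$
Therefore $\oZ T=\oY T$, and so $\oZ=c\op$. \hfill$\qed$

\section{Equivariant valuations}\label{secequi}

Let $\oZ$ be a translation invariant, $\slnz$ equivariant Minkowski valuation on $\lpn$. We prove Theorem \ref{equi} by induction on $n\ge2$.

\subsection{Lower dimensional polytopes}\label{lowequi}

If $P\subset e_j^\perp$, then the shears $x\mapsto x+kx_je_i$ with $i\ne j$ and $k\in\Z$ fix $P$ and so preserve the bounded set $\oZ P$. Hence $\oZ P\subset e_j^\perp$.

For $n\ge3$, it follows that $\oZ$ restricts to a translation invariant, $\slmz$ equivariant Minkowski valuation $\lpm\to{\cal K}(\R^{n-1})$. By induction, this restriction is some $\oZ_{a,b}$.

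For $n=2$, it follows that $\oZ T_0=\{o\}$ and $\oZ T_1\subset\R e_1$. The latter segment is symmetric about $o$, because $-T_1$ is a translate of $T_1$. By (\ref{centroid}), we have $\oZ_{a,b}T_1=\frac{a+b}2[-e_1,e_1]$. So $\oZ$ and $\oZ_{a,b}$ agree on $T_0$ and $T_1$ whenever $a+b$ is the length of $\oZ T_1$.

In either case, (\ref{agree}) holds with $\oY=\oZ_{a,b}$ for suitable $a,b\ge0$, and Section~\ref{seccube} applies.

\subsection{The support function of $\oZ T$}

For $k=1,\dots,n$, set
$$z_k=h(\oZ T,e_1+\dots+e_k),\qquad y_k=h(\oY T,e_1+\dots+e_k),$$
and let $z_0=z_{n+1}=y_0=y_{n+1}=0$. Write $d_k=z_k-y_k$. By (\ref{hab}) and (\ref{centroid}),
\begin{equation}\label{yk}
y_k=\frac{a\,(n+1-k)+b\,k}{n+1}\quad\text{ for }k=1,\dots,n.
\end{equation}

\begin{lemma}\label{numbers}
If $x\mapsto v\cdot x$ takes the values $t_0\ge\dots\ge t_n$ at the vertices of a basic $n$-simplex $S$, then
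\begin{equation}\label{formula}
h(\oZ S,v)=\sum_{k=1}^n(t_{k-1}-t_k)\,z_k.
\end{equation}
The same holds with $\oY$ and $y_k$ in place of $\oZ$ and $z_k$.
\end{lemma}

\begin{proof}
Applying a lattice motion, we may assume that $S=T$. Label its vertices $p_0,\dots,p_n$ so that $v\cdot p_i=t_i$. On the cone
$$N=\{w\in\R^n:w\cdot p_0\ge\dots\ge w\cdot p_n\},$$
the order of the numbers $0,w_1,\dots,w_n$ is fixed. Hence $h(C,\pm w)$ and $h(F,\pm w)$ are linear on $N$. By (\ref{hab}) and Lemma \ref{linear}, so is $h(\oZ T,w)$.

Let $u_k\in N$ be the vector for which $x\mapsto u_k\cdot x$ is constant on $\{p_0,\dots,p_{k-1}\}$ and on $\{p_k,\dots,p_n\}$, and larger by $1$ on the first set. Then
$$v=\sum_{k=1}^n(t_{k-1}-t_k)\,u_k.$$
Since $n+1\ge3$, one of the two sets has at least two elements. So there is an even permutation of the vertices that maps the first set onto $\{e_1,\dots,e_k\}$. The linear part $\phi$ of the corresponding lattice motion satisfies $\phi\oZ T=\oZ T$ and $\phi^t(e_1+\dots+e_k)=u_k$. Thus $h(\oZ T,u_k)=z_k$, and (\ref{formula}) follows. The argument also applies to $\oY$.
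\end{proof}

We say that $v$ has type $(r,s)$ on $S$ if, for some $t$, the function $x\mapsto v\cdot x$ takes the value $t+1$ at $r$ vertices, the value $t$ at $s$ vertices, and the value $t-1$ at all remaining vertices. In this case, Lemma \ref{numbers} gives
\begin{equation}\label{type}
h(\oZ S,v)=z_r+z_{r+s}\quad\text{ and }\quad D(S,v)=d_r+d_{r+s}.
\end{equation}
Our conventions for the indices $0$ and $n+1$ make this valid also for $r=0$ and for $r+s=n+1$.

\begin{lemma}\label{relations}
The following relations hold:
\begin{align}
z_{k-1}+z_{k+1}&\le2z_k&&\text{for }k=1,\dots,n,\label{concave}\\
d_{k-1}+d_{k+2}&=d_k+d_{k+1}&&\text{for }k=1,\dots,n-1,\label{flip}\\
d_1+\dots+d_n&=0.\label{total}
\end{align}
\end{lemma}

\begin{proof}
Choose two sets of $k$ vertices of $T$ having $k-1$ vertices in common. Let $u$ and $u'$ be the vectors of type $(k,n+1-k)$ on $T$ that take their larger value on these sets. Then $u+u'$ has type $(k-1,2)$. By (\ref{type}), the inequality $h(\oZ T,u+u')\le h(\oZ T,u)+h(\oZ T,u')$ is (\ref{concave}).

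Next, consider the iterated pyramid
$$W=[o,\,e_1,\,e_2,\,e_1+e_2,\,e_3,\dots,e_n]$$
over the unit square. Each diagonal of the square splits $W$ into two basic simplices. Let $v=(1,-1,v_3,\dots,v_n)$, where $k-1$ of the coordinates $v_3,\dots,v_n$ are $1$ and the others are $-1$. On the two simplices containing $[o,e_1+e_2]$, the vector $v$ has types $(k,2)$ and $(k-1,2)$. On both simplices containing $[e_1,e_2]$, it has type $(k,1)$. Hence
$$(d_k+d_{k+2})+(d_{k-1}+d_{k+1})=D(W,v)=2(d_k+d_{k+1}),$$
which is (\ref{flip}).

Finally, if $\sigma(n+1-k)=1$, then $e_1$ has type $(k,n+1-k)$ on $S_\sigma$, so $D(S_\sigma,e_1)=d_k$. Each $k\in\{1,\dots,n\}$ occurs for $(n-1)!$ permutations. Thus (\ref{total}) follows from (\ref{sum}).
\end{proof}

\subsection{Proof of Theorem \ref{equi}}

By Lemma \ref{numbers} and Section \ref{seccube}, it suffices to show that $d_1=\dots=d_n=0$ for a suitable choice of $a$ and $b$.

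Let $n=2$. The numbers $a'=2z_1-z_2$ and $b'=2z_2-z_1$ are non-negative by (\ref{concave}). By (\ref{total}) and (\ref{yk}), their sum is $z_1+z_2=y_1+y_2=a+b$. Only this sum was prescribed in Section \ref{lowequi}, so we may take $a=a'$ and $b=b'$. Then (\ref{yk}) gives $y_1=z_1$ and $y_2=z_2$.

Let $n=3$. Equations (\ref{flip}) and (\ref{total}) read
$$d_3=d_1+d_2,\qquad d_1=d_2+d_3,\qquad d_1+d_2+d_3=0,$$
and their only solution is $d_1=d_2=d_3=0$.

Let $n\ge4$, and put $\delta_k=2d_k-d_{k-1}-d_{k+1}$ for $k=1,\dots,n$. Then (\ref{flip}) says that $\delta_k+\delta_{k+1}=0$. By (\ref{yk}), the sequence $y_1,\dots,y_n$ is an arithmetic progression, so (\ref{concave}) gives $\delta_k\ge0$ for $2\le k\le n-1$. Hence $\delta_2=\delta_3=0$, and therefore all $\delta_k$ vanish. So $d_0,\dots,d_{n+1}$ is an arithmetic progression that starts and ends with $0$, and all its terms vanish. \hfill$\qed$

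\end{document}
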